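\documentclass[reqno,11pt,a4paper]{amsart}
\usepackage{amsmath,amsthm,amssymb,mathrsfs,enumitem}
\usepackage[margin=1in]{geometry}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\numberwithin{equation}{section}

\newcommand{\I}{\mathcal{I}}
\newcommand{\dI}{d_{\mathcal{I}}}
\newcommand{\D}{\mathscr{D}}
\newcommand{\F}{\mathcal{F}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\bP}{\mathbf{P}}
\newcommand{\bE}{\mathbf{E}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\eps}{\varepsilon}
\newcommand{\BESQ}{\texttt{\upshape BESQ}}
\newcommand{\PDIP}{\texttt{\upshape PDIP}}
\newcommand{\EKP}{\texttt{\upshape EKP}}
\newcommand{\Gam}{\texttt{\upshape Gamma}}

\begin{document}

\title[Interval partition diffusions: a short proof]
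{Interval partition diffusions with Poisson--Dirichlet\\
stationary distributions: a short proof}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Forman, Pal, Rizzolo and Winkel built two diffusions on interval partitions
from a stable process with marked jumps. They showed that, after normalization
and a time-change, these are Hunt processes with Poisson--Dirichlet stationary
laws, and that their ranked masses are Petrov's diffusions. We give a short
proof of these theorems, for every $\alpha\in(0,1)$ and in the original metric,
which controls diversity as well as mass. The main observation is that a
smoothed count of the blocks at one level is a conditional expectation of the
local time at a higher level. Doob's inequality then shows that block counts
approximate local time at all levels at once, a fact that previously needed a
separate paper. The same identity yields the transition kernel.
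\end{abstract}

\maketitle

\section{Introduction}

We keep the terminology of Forman, Pal, Rizzolo and Winkel \cite{FPRW}. Fix
$\alpha\in(0,1)$; their paper is the case $\alpha=\frac12$.

\begin{definition}
An \emph{interval partition} $\beta$ is a family of pairwise disjoint open
intervals, its \emph{blocks}, whose union is a subset of full measure in a
bounded interval $[0,\|\beta\|]$. The \emph{mass} $|U|$ of a block $U$ is its
length. We write $\I_H$ for the set of interval partitions, $[a]$ for
$\{(0,a)\}$, $c\beta$ for $\beta$ dilated by $c$, and $\beta\star\gamma$ for
$\beta$ followed by $\gamma$.
\end{definition}

Two random examples will serve as stationary laws. The excursion intervals of a
Bessel bridge of dimension $2-2\alpha$ on $[0,1]$ form a partition with law
$\PDIP(\alpha,\alpha)$. Those of the Bessel process on $[0,1]$, read from right
to left, form a partition with law $\PDIP(\alpha,0)$.

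Let $\nu$ be the Pitman--Yor excursion measure of the squared Bessel process
$\BESQ(-2\alpha)$. Its excursions $f$, called \emph{spindles}, vanish outside
$[0,\zeta(f)]$, where $\zeta(f)$ is the lifetime. Let $N=\sum\delta(t,f_t)$ be a
Poisson random measure with intensity $dt\,\nu(df)$. The \emph{scaffolding} $X$
is a starting point plus the compensated sum of the lifetimes $\zeta(f_t)$. It is
a spectrally positive stable process of index $1+\alpha$, and we normalize $\nu$
so that its Laplace exponent is $\lambda^{1+\alpha}/(2^\alpha\Gamma(1+\alpha))$.
We call $(N,X)$ a \emph{marked path}. Equivalently, one can start from $X$ and
mark its jumps independently using $\nu(\,\cdot\mid\zeta)$.

\begin{definition}
The \emph{width} of the spindle $f_t$ at level $y$ is $m_t(y)=f_t(y-X_{t-})$.
If the widths at level $y$ are summable, the \emph{skewer} $\beta^y$ is the
interval partition whose masses are the positive $m_t(y)$, in the order of $t$.
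\end{definition}

\begin{definition}\label{def:config}
A \emph{descent} from $x\in[0,\infty)$ is a marked path started at $x$ and
stopped at its first hitting time $\tau$ of $0$. A descent from $\infty$
consists of independent marked paths from $j$ down to $j-1$, $j\ge1$, joined in
decreasing order of $j$. A \emph{clade} of mass $a$ consists of an initial
spindle $f$ based at level $0$, which is a $\BESQ(-2\alpha)$ process started at
$a$ and absorbed at $0$, followed by a descent from $\zeta(f)$.

For $x\in[0,\infty]$ and $\beta\in\I_H$, let $\bP_{x,\beta}$ be the law of a
descent from $x$ followed by independent clades of masses $|U|$, $U\in\beta$, in
the order of the blocks. The skewer process $(\beta^y,\,y\ge0)$ is the
\emph{type-1 evolution} from $\beta$ if $x=0$, and the \emph{type-0 evolution}
from $\beta$ if $x=\infty$. We set $\theta=0$ for type 1 and $\theta=\alpha$ for
type 0.
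\end{definition}

The space $(\I,\dI)$ of partitions with diversity is recalled in
Section~\ref{sec:space}. We prove the following statements, which for
$\alpha=\frac12$ are Theorems 1.3--1.7 of \cite{FPRW}.

\begin{theorem}\label{thm:hunt}
\begin{enumerate}[label=\upshape(\roman*),leftmargin=1cm]
\item Both evolutions are path-continuous Hunt processes on $(\I,\dI)$.
\item The total mass $Z_y=\|\beta^y\|$ is a $\BESQ(2\theta)$ process.
\item The skewer process of a marked path started at $0$ and stopped at an
inverse local time at $0$ is a type-1 evolution with a random initial state in
$\I$. In particular, it is path-continuous and strong Markov.
\end{enumerate}
\end{theorem}

For $\beta^0\neq\emptyset$, the \emph{de-Poissonized} evolution is
\[
\bar\beta^u=Z_{\rho(u)}^{-1}\,\beta^{\rho(u)},\qquad\text{where}\quad
\rho(u)=\inf\Big\{y\ge0\colon\int_0^y Z_z^{-1}\,dz>u\Big\},\quad u\ge0 .
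\]

\begin{theorem}\label{thm:stat}
For both types, $(\bar\beta^u,\,u\ge0)$ is a path-continuous Hunt process on
$\I_1=\{\beta\in\I\colon\|\beta\|=1\}$ with the metric $\dI$, and
$\PDIP(\alpha,\theta)$ is stationary for it.
\end{theorem}

Let $\EKP(\alpha,\theta)$ be the diffusion of Ethier and Kurtz \cite{EK} and
Petrov \cite{Petrov} on decreasing sequences, whose generator is recalled in
Section~\ref{sec:petrov}.

\begin{theorem}\label{thm:petrov}
For every $\beta^0\in\I_H$ of mass $1$, the ranked masses of
$(\bar\beta^{u/2},\,u\ge0)$ form an $\EKP(\alpha,\theta)$ diffusion.
\end{theorem}

\subsection{Earlier work}

The construction and the theorems are due to \cite{FPRW}. That paper was later
extended to all $\alpha$ and divided into four, on the state space
\cite{Metrics}, the construction \cite{Constr}, the kernels and stationarity
\cite{Stat}, and the ranked masses \cite{Ranked}. Path-continuity there rests on
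a fifth paper \cite{Unif}. It shows that diversity equals local time at all
levels, by moderate deviation estimates, and it controls the total mass by
sorting the spindles into piles with summable H\"older constants. The Markov
property and the kernel are obtained from an It\^o measure on ``bi-clades'', its
disintegrations and its invariance under time reversal.

The model was extended to all $\theta\ge0$ in \cite{TwoPar}. Rivera-Lopez and
Rizzolo \cite{RR} construct the unit-mass processes from up-down chains, in the
Hausdorff metric, for which diversity is not continuous. Winkel \cite{Winkel}
and A\"id\'ekon, Shi and Wang \cite{ASW} recover the marked path from a Bessel
process and from squared Bessel flows, respectively. Xu \cite{Xu} describes the
local times of $X$ by a Volterra equation in the level variable.

\subsection{The idea of the proof}

Let $\ell^y$ be the total local time of the scaffolding at level $y$, and let
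$\F^y$ be the past up to level $y$. A clade of mass $a$ has expected local time
$(2h)^\alpha(1-e^{-a/2h})$ at level $h$. Each block of $\beta^y$ carries a fresh
clade. So, up to an error of at most $(2h)^\alpha$,
\begin{equation}\label{eq:idea}
\bE\big[\ell^{y+h}\,\big|\,\F^y\big]\quad\text{equals}\quad
\Phi_h(\beta^y):=(2h)^\alpha\sum_{U\in\beta^y}\big(1-e^{-|U|/2h}\big).
\end{equation}
Local time is continuous in the level, so Doob's inequality gives
$\Phi_h(\beta^y)\to\ell^y$ as $h\downarrow0$, locally uniformly in $y$. This one
estimate controls both the diversity and the mass of the small blocks, and
replaces \cite{Unif}. Taking expectations in \eqref{eq:idea} and comparing
extinction probabilities gives the kernel, with no need for bi-clades or Bessel
functions. Stationarity then comes from the Chapman--Kolmogorov equation, and
Theorem~\ref{thm:petrov} from two moments of the kernel.

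We have not found this use of \eqref{eq:idea} in the literature. Several other
ideas are borrowed. From \cite{FPRW} we take the splitting of a spindle at a
level, the comparison of partitions in Lemma~\ref{lem:zero}, and the Laplace
inversion in Proposition~\ref{prop:pseudo}. The kernel in
Proposition~\ref{prop:kernel} is that of \cite{Stat}, with the law of the
leftmost block expanded as a Poisson mixture; we claim no novelty for that form.
The use of the maximal inequality follows Blackwell and Dubins \cite{BD}. The
smoothed count is standard in occupancy problems \cite{GHP}, and the conditioning
on the mass process follows Rogers and Pitman \cite{RP}.

No result of \cite{FPRW} or its successors is used below. We do not recover the
H\"older exponents found there, or the results of \cite{Unif,Constr} for other
spindle laws; these are not part of the theorems above.

\section{The state space $\I$}\label{sec:space}

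\begin{definition}
Let $\I$ be the set of $\beta\in\I_H$ for which the \emph{diversity}
\[
\D_\beta(t)=\Gamma(1-\alpha)\lim_{\eps\downarrow0}\eps^\alpha\,
\#\{(a,b)\in\beta\colon b-a>\eps,\ b\le t\}
\]
exists and is finite for every $t\ge0$. Write $\D_\beta(U)$ for its value on the
block $U$, and $\D(\beta)=\D_\beta(\|\beta\|)$ for the total diversity.

A \emph{correspondence} $\phi$ from $\beta$ to $\gamma$ is an order-preserving
bijection from a finite set $A\subseteq\beta$ to a subset of $\gamma$. Put
$|\phi U|=0$ and $|\phi^{-1}V|=0$ for unmatched blocks. The \emph{distortion} of
$\phi$ is the largest of
\[
\max_{U\in A}|\D_\beta(U)-\D_\gamma(\phi U)|,\quad |\D(\beta)-\D(\gamma)|,\quad
\sum_{U\in\beta}\big||U|-|\phi U|\big|,\quad
\sum_{V\in\gamma}\big||V|-|\phi^{-1}V|\big|,
\]
and $\dI(\beta,\gamma)$ is the infimum of the distortions.
\end{definition}

It is immediate that $\beta\mapsto\|\beta\|$, $(c,\beta)\mapsto c\beta$ and
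$(\beta,\gamma)\mapsto\beta\star\gamma$ are continuous. To give $\I_H$ a
$\sigma$-algebra, list the blocks by decreasing mass, breaking ties from left to
right and padding with $(0,0)$. This identifies $\I_H$ with a Borel subset of
$(\mathbb R^2)^{\mathbb N}$.

\begin{proposition}\label{prop:lusin}
$(\I,\dI)$ is a Lusin metric space, and its Borel sets are the measurable
subsets of $\I_H$ contained in $\I$.
\end{proposition}

The proof is in the appendix.

\section{Ingredients for the construction}

\subsection{Classical facts}

Gamma and exponential laws are parametrized by their rates. Put
$W(y)=(2y)^\alpha$ for $y\ge0$ and $W(y)=0$ for $y<0$. Besides the general
theory of Markov processes, Poisson measures and martingales, we use the
following.

\begin{enumerate}[label=(F\arabic*),leftmargin=1.2cm,itemsep=3pt]
\item\label{F:spindle} \emph{Spindles} \cite[Section 3]{PY82},
\cite[(13)]{GJY}. The measure $\nu$ is carried by continuous excursions from
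$0$. The tails $\nu(\sup f>u)$ and $\nu(\zeta>u)$ are constant multiples of
$u^{-1-\alpha}$. Under $\nu$, on $\{f(s)>0\}$ and given $f|_{[0,s]}$, the process
$f(s+\cdot)$ is a $\BESQ(-2\alpha)$ started at $f(s)$. A $\BESQ(-2\alpha)$
started at $a$ has lifetime distributed as $a/2G$, where $G\sim\Gam(1+\alpha,1)$.

\item\label{F:boylan} \emph{Local times} \cite{Boylan}. The process $X$ has
occupation densities $\ell^y(t)$ that are jointly continuous in $(y,t)$.

\item\label{F:green} \emph{Green function} \cite[Theorem 2.7]{KKR}. The scale
function of $-X$ is $W$. Hence $X$, started at $x>0$ and killed at $0$, has
potential measure $(W(y)-W(y-x))\,dy$.

\item\label{F:ladder} \emph{Ladder heights} \cite[Chapters III and
VIII]{Bertoin}. The closed range of the running supremum of $X-X_0$ is that of an
$\alpha$-stable subordinator. Almost surely it is Lebesgue-null and avoids any
given point of $(0,\infty)$.

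\item\label{F:pdip} \emph{Bessel zero sets} \cite[Lemma 3.7]{PPY},
\cite[Proposition 21]{PY97}. For $r>0$, let $\gamma_r$ be the partition formed by
the jumps of a subordinator with Laplace exponent $(r+\lambda)^\alpha-r^\alpha$,
up to an independent exponential time of rate $r^\alpha$. Equivalently,
$\gamma_r$ consists of the excursion intervals that a Bessel process of dimension
$2-2\alpha$ completes before an independent exponential time of rate $r$. Then
$\gamma_r$ is a $\PDIP(\alpha,\alpha)$ dilated by an independent
$\Gam(\alpha,r)$ variable. If $L\sim\Gam(1-\alpha,r)$ is independent of
$\gamma_r$, then $[L]\star\gamma_r$ is a $\PDIP(\alpha,0)$ dilated by an
independent $\Gam(1,r)$ variable.

\item\label{F:tauber} \emph{Karamata's Tauberian theorem}
\cite[Section 1.7]{BGT}. If $m_i\ge0$ and
$\lambda^{-\alpha}\sum_i(1-e^{-\lambda m_i})\to c\in[0,\infty)$ as
$\lambda\to\infty$, then $\Gamma(1-\alpha)\eps^\alpha\#\{i\colon m_i>\eps\}\to c$
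as $\eps\downarrow0$.
\end{enumerate}

\subsection{Local times of descents and clades}

We write $\ell^y$ for the total local time at level $y$. For a descent or a
clade, $\ell^0=0$, because $\ell^y$ is continuous and vanishes for $y<0$.

\begin{lemma}\label{lem:mean}
For a descent from $x<\infty$, we have $\bE\sup_{y\le K}\ell^y<\infty$ for all
$K<\infty$, and
\begin{equation}\label{eq:green}
\bE\,\ell^y=W(y)-W(y-x),\qquad y\ge0.
\end{equation}
For a clade of mass $a$ and $y>0$,
\begin{equation}\label{eq:clade}
\bE\,\ell^y=W(y)\big(1-e^{-a/2y}\big),\qquad \bP(\sup X>y)=1-e^{-a/2y}.
\end{equation}
\end{lemma}

\begin{proof}
Let $\ell^*(t)=\sup_{y\le K}\ell^y(t\wedge\tau)$, a finite continuous process. A
descent from $x\le K$ is the final part of a descent from $K$, and a descent from
$x\ge K$ gains no local time at these levels before hitting $K$. So there is a
$c$ with $\bP(\ell^*(\tau)\ge c)\le\frac12$ for all $x$. The strong Markov
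property at the times when $\ell^*$ reaches $c,2c,\ldots$ gives
$\bP(\ell^*(\tau)\ge nc)\le2^{-n}$, which proves integrability. Thus
$\bE\,\ell^y$ is continuous in $y$, and \eqref{eq:green} follows from
\ref{F:green}.

For a clade, \ref{F:spindle} gives
\[
\bE\,W(y-\zeta)=\frac{W(y)}{\Gamma(1+\alpha)}\int_{a/2y}^\infty
\Big(1-\frac{a}{2yg}\Big)^{\alpha}g^\alpha e^{-g}\,dg=W(y)e^{-a/2y},
\]
which proves the first formula in \eqref{eq:clade}. By the strong Markov property
at the hitting time of $y$, also $\bE\,\ell^y=\bP(\sup X\ge y)\,W(y)$. So
$\bP(\sup X\ge y)=1-e^{-a/2y}$, and this is continuous in $y$.
\end{proof}

By \eqref{eq:clade} and Borel--Cantelli, under $\bP_{x,\beta}$ only finitely many
clades reach any positive level. Moreover, $\beta^y$ is a.s.\ well defined for
each fixed $y$. Indeed, \ref{F:spindle} gives
\[
\int f(u)\,\nu(df)\le u\,\nu(\zeta>u)+\int_{\{\sup f>u\}}\sup f\;\nu(df)
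= Cu^{-\alpha}.
\]
So the compensator of $\sum_{t\le s}m_t(y)$ is at most
$C\int_{-\infty}^y(y-v)^{-\alpha}\ell^v(s)\,dv$, which is finite by
\ref{F:boylan}.

\section{Clades above a level and the transition kernel}

\subsection{The Markov property in level}

We first check that $X$ can only rise above a fixed level by a jump from below.

\begin{lemma}\label{lem:creep}
Fix $y\ge X_0$. Almost surely, for every $s$ with $X_s>y$ there is a $t\le s$
such that $X_{t-}<y$ and $X>y$ on $[t,s]$.
\end{lemma}

\begin{proof}
By right-continuity it suffices to consider rational $s$. Let
$I_t=\inf_{[t,s]}X$. The process $(X_s-X_{(s-t)-})_{t\le s}$ has the law of
$X-X_0$, so by \ref{F:ladder} the closed range of $I$ is a.s.\ Lebesgue-null. If
$y\in(X_0,X_s)$ lies outside this set, then $I$ jumps over $y$ at some time $t$,
and $X_{t-}=I_{t-}<y<I_t$, as required. By Fubini's theorem, the lemma holds for
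almost every $y>X_0$, and by scaling it holds for all $y>X_0$. For $y=X_0$, start
the process lower and apply the strong Markov property when it hits $y$.
\end{proof}

A spindle with $m_t(y)>0$ splits at level $y$ into a lower part
$\check f_t=f_t|_{[0,y-X_{t-}]}$ and an upper part
$\hat f_t=f_t(y-X_{t-}+\cdot)$. The \emph{piece above} the corresponding block
consists of $\hat f_t$ and the marked path from time $t$ until $X$ next hits $y$,
lowered by $y$. Under $\bP_{x,\beta}$, the \emph{part above level $y$} consists
of the initial passage from $x$ to $y$, if $x>y$, lowered in the same way and
followed by these pieces in order. By Lemma~\ref{lem:creep}, nothing else lies
above $y$. So the skewer and the local time of this part at level $h>0$ are
$\beta^{y+h}$ and $\ell^{y+h}$. Let $\F^y=\sigma(\beta^u,\ell^u\colon u\le y)$.

\begin{proposition}\label{prop:markov}
Let $y>0$. Under $\bP_{x,\beta}$, given $\F^y$, the part above level $y$ has law
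$\bP_{(x-y)^+,\beta^y}$. In particular, both evolutions are Markov processes.
\end{proposition}

\begin{proof}
\emph{Step 1: a descent from $x\le y$.} Continue the marked path beyond $\tau$.
Fix $\eps>0$, put $R_0=0$, and let
\[
T_k=\inf\{t>R_{k-1}\colon m_t(y)>\eps\},\qquad R_k=\inf\{t>T_k\colon X_t=y\}.
\]
These stopping times are finite by recurrence. The first infimum is attained,
since spindles with $\sup f>\eps$ arrive at a finite rate. Let $B_k$ consist of
the marked path on $[R_{k-1},T_k)$, shifted to start at time $0$, together with
$\check f_{T_k}$. Let $C_k$ be the piece above the block at $T_k$. Its mass
$a_k=m_{T_k}(y)$ is a function of $B_k$.

Let $H\ge0$ be predictable and $g,g'\ge0$ measurable, and let $\bar g(a)$ be the
expectation of $g$ for a $\BESQ(-2\alpha)$ started at $a$. Then
\[
\bE\sum_{t\colon m_t(y)>\eps}H_t\,g'(\check f_t)\,g(\hat f_t)
=\bE\sum_{t\colon m_t(y)>\eps}H_t\,g'(\check f_t)\,\bar g(m_t(y)).
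\]
Indeed, the compensation formula turns both sides into integrals against
$dt\,\nu(df)$, and these agree by \ref{F:spindle} with $s=y-X_{t-}$. If $H$
vanishes outside $(R_{k-1},T_k]$, only the term $t=T_k$ remains. Hence, given
$\check f_{T_k}$ and the strict past at $T_k$, the upper part $\hat f_{T_k}$ is a
$\BESQ(-2\alpha)$ started at $a_k$. By the strong Markov property at $T_k$, given
$(B_1,C_1,\ldots,B_k)$, the piece $C_k$ is a clade of mass $a_k$. By the strong
Markov property at $R_k$, the next piece $B_{k+1}$ is independent of
$(B_1,C_1,\ldots,B_k,C_k)$. So, given the whole sequence $(B_j)$, the $C_k$ are
independent clades of masses $a_k$.

The sequence $(B_j)$ determines which $T_k$ precede $\tau$. It also determines
$\beta^u$ and $\ell^u$ for $u\le y$, since the $C_k$ contribute neither widths
nor occupation time below $y$. Therefore, given $\F^y$, the pieces above the
blocks of mass greater than $\eps$ are independent clades of the right masses. As
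$\eps$ is arbitrary, this holds for all blocks.

\emph{Step 2: the general case.} A descent from $x>y$ is a passage from $x$ to
$y$, which does not affect $\F^y$, followed by an independent descent from $y$.
For a clade, condition on its initial spindle $f$ up to level $y$. If $f(y)=0$,
what remains is a descent from $\zeta(f)\le y$. If $f(y)>0$, then by the Markov
property of $f$ the piece above its block is a clade of mass $f(y)$, and it is
followed by an independent descent from $y$. Step 1 applies in each case. Under
$\bP_{x,\beta}$ the descent and the clades are independent, so the claim follows.
\end{proof}

Proposition~\ref{prop:markov} and Lemma~\ref{lem:mean} give the precise form of
\eqref{eq:idea}: for a descent from $x$ and $y,h>0$,
\begin{equation}\label{eq:key}
\bE\big[\ell^{y+h}\,\big|\,\F^y\big]
=\Phi_h(\beta^y)+W(h)-W\big(h-(x-y)^+\big).
\end{equation}

\subsection{The transition kernel}

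Let $\kappa_y(\beta,\cdot)$ be the law of $\beta^y$ for the evolution, of either
type, started from $\beta$.

\begin{proposition}\label{prop:kernel}
Let $y>0$ and $r=1/2y$. The skewer at level $y$ of a descent from $x\ge y$ has
the law of $\gamma_r$. That of a clade of mass $a$ has the following law. Take
$n$ Poisson with mean $ra$. If $n=0$, the skewer is empty. Otherwise it is
$[L]\star\gamma_r$, where, given $n$, $L\sim\Gam(n-\alpha,r)$ is independent of
$\gamma_r$.

Thus $\kappa_y(\beta,\cdot)$ is obtained by replacing the blocks of $\beta$
independently in this way, and for type 0 putting one more independent copy of
$\gamma_r$ in front.
\end{proposition}

\begin{proof}
Let $h>0$ and $\lambda=1/2h$. For the descent we may assume $x=y$. By It\^o's
theorem, the excursions of the marked path from $y$ form a Poisson point process
indexed by local time. Once an excursion has jumped across $y$, it stays above
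$y$ until it ends. So each excursion contributes at most one block, and the first
one to hit $0$ contributes none before $\tau$. Hence $\ell^y$ is exponential,
with mean $W(y)=r^{-\alpha}$ by \eqref{eq:green}, and the masses of $\beta^y$ are
the points up to time $\ell^y$ of an independent Poisson point process, with some
intensity $\Pi$. Taking expectations in \eqref{eq:key} gives
\[
W(y+h)-W(h)=W(h)W(y)\int(1-e^{-\lambda m})\,\Pi(dm).
\]
So the integral equals $(r+\lambda)^\alpha-r^\alpha$, and $\beta^y$ has the law
of $\gamma_r$.

A clade exceeds $y$ with probability $1-e^{-ra}$. In that case, by
\ref{F:ladder}, exactly one spindle crosses $y$ before $X$ first hits $y$, and
after that time we see an independent descent from $y$. So $\beta^y$ is either
empty or of the form $[L]\star\gamma_r$ with independent factors. To find the law
of $L$, compute the probability that the clade does not exceed $y+h$, both
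directly and by conditioning on $\F^y$. By \eqref{eq:clade} and
Proposition~\ref{prop:markov},
\begin{equation}\label{eq:mass}
\bE\,e^{-\lambda\|\beta^y\|}=e^{-a/2(y+h)}
=\sum_{n\ge0}e^{-ra}\frac{(ra)^n}{n!}\Big(\frac{r}{r+\lambda}\Big)^{n}.
\end{equation}
Remove the term $n=0$ and divide by
$\bE\,e^{-\lambda\|\gamma_r\|}=(r/(r+\lambda))^\alpha$. What is left is the
Laplace transform of the stated mixture.
\end{proof}

\section{Type-1 and type-0 evolutions as Hunt processes}

\subsection{Diversity and local time at all levels}

\begin{proposition}\label{prop:cts}
For a descent from $x<\infty$, the following hold almost surely.
\begin{enumerate}[label=\upshape(\roman*),leftmargin=1cm]
\item For all $y\ge0$ the widths $m_t(y)$ are summable, and
$\sum_t|m_t(z)-m_t(y)|\to0$ as $z\to y$.
\item For all $y\ge0$ and $t\le\tau$,
$\ \Gamma(1-\alpha)\,\eps^\alpha\,\#\{s\le t\colon m_s(y)>\eps\}\to\ell^y(t)$ as
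$\eps\downarrow0$.
\end{enumerate}
For any descent or clade, almost surely, $(\beta^y,\,y\ge0)$ is a continuous path
in $(\I,\dI)$ with $\D(\beta^y)=\ell^y$.
\end{proposition}

\begin{proof}
Fix $K<\infty$. For $\delta\le1$, let $\omega_\delta$ be the supremum of
$|\ell^u-\ell^v|$ over $u,v\in[0,K+1]$ with $|u-v|\le\delta$. By \ref{F:boylan},
Lemma~\ref{lem:mean} and dominated convergence, $\bE\,\omega_\delta\to0$ as
$\delta\downarrow0$. For all $y$, put
\[
\Phi_h^y=W(h)\sum_t\big(1-e^{-m_t(y)/2h}\big)\in[0,\infty].
\]
Let $\Delta_\delta$ be the supremum of $|\Phi^y_h-\ell^y|$ over rational
$y\in(0,K]$ and rational $h\in(0,\delta]$. By \eqref{eq:key},
\[
\Delta_\delta\le W(\delta)+\sup_{y\in\mathbb Q\cap(0,K]}
\bE[\omega_\delta\mid\F^y].
\]
By Doob's maximal inequality, the last supremum exceeds $c$ with probability at
most $\bE\,\omega_\delta/c$. So $\Delta_\delta\to0$ in probability. Since
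$\Delta_\delta$ is monotone in $\delta$, it tends to $0$ almost surely.

(i) Each $m_t$ is continuous, so Fatou's lemma gives
$\Phi_h^y\le\sup_{u\le K}\ell^u+\Delta_\delta$ for all real $y\in[0,K]$ and
rational $h\le\delta$. Since $v\wedge1\le2(1-e^{-v})$ for $v\ge0$,
\[
\sup_{y\le K}\sum_t\big(m_t(y)\wedge2h\big)
\le2(2h)^{1-\alpha}\sup_{y\le K}\Phi^y_h\longrightarrow0
\qquad\text{as }h\downarrow0\text{ through rationals}.
\]
Only finitely many spindles ever have width above $2h$. Thus $y\mapsto(m_t(y))_t$
is a uniform limit, in the norm $\sum_t|\cdot|$, of the continuous maps
$y\mapsto((m_t(y)-2h)^+)_t$. This proves (i).

(ii) By (i), $\Phi_h^y$ is continuous in $(h,y)$, so the restriction to rationals
in $\Delta_\delta$ can be dropped. Hence $\Phi_h^y\to\ell^y$ for all $y$
simultaneously, and \ref{F:tauber} gives (ii) for $t=\tau$. For rational $q$, on
$\{q<\tau\}$, the marked path after time $q$ is a descent from $X_q$. Applying
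the case $t=\tau$ to it and subtracting gives (ii) for $t=q$. The counts are
monotone in $t$ and $\ell^y(t)$ is continuous in $t$, so (ii) holds for all $t$.

By (ii), $\beta^y\in\I$, and the block of the spindle $f_t$ has diversity
$\ell^y(t)$. Match blocks of $\beta^y$ and $\beta^z$ that come from the same
spindle, using larger and larger finite sets of spindles. This gives
\[
\dI(\beta^y,\beta^z)\le\max\Big\{\sum_t|m_t(y)-m_t(z)|,\
\sup_{t\le\tau}|\ell^y(t)-\ell^z(t)|\Big\},
\]
which tends to $0$ as $z\to y$. A clade has just one more spindle. At levels in
$[0,j]$, a descent from $\infty$ agrees with a descent from $j$.
\end{proof}

\subsection{Continuity at level zero}

\begin{lemma}\label{lem:zero}
If $\beta\in\I$, then $\ell^y\to\D(\beta)$ as $y\downarrow0$, almost surely under
$\bP_{0,\beta}$.
\end{lemma}

\begin{proof}
Call $\beta$ \emph{good} if this holds. For a descent from $1$, we have
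$\ell^{1+y}\to\ell^1=\D(\beta^1)$. So by Proposition~\ref{prop:markov}, almost
every value of $\beta^1$ is good. As $\ell^1$ is exponential, the total
diversities of good partitions are dense in $(0,\infty)$.

Now suppose $\D(\beta)<\D(\beta')$. For all small $\eps$, the partition $\beta'$
has more blocks of mass above $\eps$ than $\beta$ has. So the ranked masses
satisfy $a_n\le a_n'$ for all large $n$. For these $n$, couple the two clades as
follows. Take initial lifetimes $a_n/2G_n\le a_n'/2G_n$ as in \ref{F:spindle},
and let the shorter descent be the final part of the longer one. Their local
times are then ordered at every level. The finitely many remaining clades have
local times tending to $0$ as $y\downarrow0$. Hence $\limsup_{y\downarrow0}\ell^y$
for $\beta$ is at most that for $\beta'$, and likewise for $\liminf$.

Comparing a given $\beta$ with good partitions of slightly larger and slightly
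smaller total diversity proves the lemma. When $\D(\beta)=0$, the lower bound is
trivial.
\end{proof}

\begin{proposition}\label{prop:zero}
For an evolution of either type started from $\beta\in\I_H$, the total mass is a
$\BESQ(2\theta)$ process. The ranked masses are a.s.\ continuous on $[0,\infty)$
in the norm $\sum|\cdot|$. The path $(\beta^y)$ is a.s.\ $\dI$-continuous on
$(0,\infty)$, and on $[0,\infty)$ if $\beta\in\I$.
\end{proposition}

\begin{proof}
Above any positive level, the evolution is a concatenation of finitely many of
the continuous paths of Proposition~\ref{prop:cts}. So it is continuous on
$(0,\infty)$. By \eqref{eq:mass} and \ref{F:pdip},
\[
\bE\,e^{-\lambda Z_y}=(1+2\lambda y)^{-\theta}
\exp\Big(-\frac{\lambda\|\beta\|}{1+2\lambda y}\Big),
\]
which is the transition law of $\BESQ(2\theta)$ \cite[Section XI.1]{RY}. By
Proposition~\ref{prop:markov}, $Z$ has the finite-dimensional laws of that
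process. Being continuous on $(0,\infty)$, it is therefore a.s.\ continuous at
$0$ too.

The descent from $\infty$ is continuous at $0$, so it remains to treat type 1 at
$y=0$. Choose a finite set $A\subseteq\beta$, and match each $U\in A$ with the
block of $\beta^y$ given by the initial spindle of its clade. These spindles are
continuous and $Z_y\to\|\beta\|$. So both mass terms in the distortion tend to
$\|\beta\|-\sum_{U\in A}|U|$ as $y\downarrow0$, and we can make this limit as
small as we like. This gives continuity of the ranked masses. If $\beta\in\I$,
the diversity terms tend to $0$ by Lemma~\ref{lem:zero}, applied to $\beta$ and
to the part of $\beta$ to the left of each $U\in A$.
\end{proof}

\subsection{The strong Markov property}

\begin{proof}[Proof of Theorem~\ref{thm:hunt}]
Part (ii) is contained in Proposition~\ref{prop:zero}.

(i) In Proposition~\ref{prop:kernel}, $\beta$ enters only through the ordered
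list of nonzero Poisson variables. Given a correspondence from $\beta$ to
$\gamma$ with distortion $\delta$, couple the Poisson variables of matched
blocks. The two lists then agree except with probability at most
$2r\delta=\delta/y$. So for Borel $F\colon\I\to[0,1]$,
\begin{equation}\label{eq:feller}
|\kappa_yF(\beta)-\kappa_yF(\gamma)|\le\dI(\beta,\gamma)/y .
\end{equation}
Thus $\kappa_y$ maps bounded Borel functions to continuous ones. As the paths are
continuous, approximating a stopping time from above by discrete ones extends the
Markov property to stopping times of $(\F^{y+})$. We have a strong Markov process
with continuous paths and a Borel semigroup on a Lusin space
(Proposition~\ref{prop:lusin}), and this is a Hunt process.

(iii) Let $T=\inf\{t\colon\ell^0(t)>s\}$. Applying Proposition~\ref{prop:cts}(ii)
to the passages from $0$ to $-j$, $j\ge1$, shows that $\beta^0\in\I$. Now repeat
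Step 1 in the proof of Proposition~\ref{prop:markov} with $x=y=0$ and with $T$ in
place of $\tau$. Local time at $0$ does not grow on $[T_k,R_k]$, so the sequence
$(B_j)$ determines which $T_k$ precede $T$. Hence, given $\beta^0$, the part
above level $0$ has law $\bP_{0,\beta^0}$.
\end{proof}

\section{De-Poissonization and stationary diffusions}

\subsection{Pseudo-stationarity}

For $m\ge0$, let $\Lambda(m,\cdot)$ be the law of $m\bar\beta$, where
$\bar\beta\sim\PDIP(\alpha,\theta)$. Let $(Q_y)$ be the semigroup of
$\BESQ(2\theta)$.

\begin{proposition}\label{prop:pseudo}
For both types, $\Lambda\kappa_z=Q_z\Lambda$ for all $z>0$.
\end{proposition}

\begin{proof}
Put $r=1/2y$. For type 0, let $\mu_y$ be the law of $\gamma_r$. For type 1, let
it be the law of $[L]\star\gamma_r$ with $L\sim\Gam(1-\alpha,r)$. By
\ref{F:pdip}, $\mu_y$ is the mixture of the $\Lambda(m,\cdot)$ with
$m\sim\Gam(c,r)$, where $c=\alpha$ for type 0 and $c=1$ for type 1.

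Let $F$ be bounded and Borel with $\Lambda F\equiv0$. Then $F(\emptyset)=0$, and
$\mu_yF=0$ for all $y$. We claim that $\mu_y\kappa_zF=0$ as well. For type 0,
$\mu_y=\kappa_y(\emptyset,\cdot)$, so $\mu_y\kappa_zF=\mu_{y+z}F=0$. For type 1,
Proposition~\ref{prop:kernel} gives
\[
\lim_{a\downarrow0}a^{-1}\kappa_yG([a])=\mu_yG/2y
\]
for every bounded $G$ that vanishes at $\emptyset$. Applying this to both sides
of $\kappa_y(\kappa_zF)=\kappa_{y+z}F$ gives
$\mu_y\kappa_zF/y=\mu_{y+z}F/(y+z)=0$.

The claim says that $\int_0^\infty m^{c-1}e^{-rm}\,\Lambda\kappa_zF(m)\,dm=0$ for
all $r>0$. The function $\Lambda\kappa_zF$ is bounded, and it is continuous by
\eqref{eq:feller}, so it vanishes identically. Finally, for any bounded Borel
$G$, take $F(\beta)=G(\beta)-\Lambda G(\|\beta\|)$. By
Theorem~\ref{thm:hunt}(ii), we get $\Lambda\kappa_zG=Q_z\Lambda G$.
\end{proof}

\subsection{The de-Poissonized evolutions}

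\begin{proof}[Proof of Theorem~\ref{thm:stat}]
Since $2\theta<2$, the mass $Z$ hits $0$ at a finite time $Y_0$. By It\^o's
formula, $\log Z_{\rho(u)}$ is a Brownian motion with drift, run at constant
speed, for $u<\int_0^{Y_0}Z_y^{-1}dy$. Such a process cannot tend to $-\infty$ in
finite time, so the integral is infinite. Hence $\rho$ is a continuous increasing
bijection from $[0,\infty)$ to $[0,Y_0)$, and $(\bar\beta^u)$ is a continuous
path in $\I_1$. This is a closed subset of $\I$, so it is Lusin.

By Proposition~\ref{prop:kernel}, $(c\beta^{y/c})$ is an evolution of the same
type started from $c\beta^0$, and it has the same de-Poissonization. So the law
of $(\bar\beta^u)$ depends only on $\bar\beta^0$, and it does so in a Borel way
by \eqref{eq:feller}. Let $\sigma$ be a finite stopping time of
$\mathcal G^u=\F^{\rho(u)+}$. Then $\rho(\sigma)$ is a stopping time of
$(\F^{y+})$ with $\mathcal G^\sigma\subseteq\F^{\rho(\sigma)+}$, and
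$(\bar\beta^{\sigma+u})_{u\ge0}$ is the de-Poissonization of
$(\beta^{\rho(\sigma)+y})_{y\ge0}$. The strong Markov property therefore follows
from Theorem~\ref{thm:hunt}(i), and $(\bar\beta^u)$ is a Hunt process.

Now let $\beta^0\sim\PDIP(\alpha,\theta)=\Lambda(1,\cdot)$. By
Proposition~\ref{prop:pseudo}, the Markov property and induction on $k$,
\[
\bE\Big[G(\beta^{y})\prod_{j\le k}g_j(Z_{y_j})\Big]
=\bE\Big[\Lambda G(Z_y)\prod_{j\le k}g_j(Z_{y_j})\Big]
\]
for $y_1<\dots<y_k=y$ and bounded Borel $G,g_j$. Factors $g_j(Z_{y_j})$ with
$y_j>y$ may be included too, since the conditional expectation of their product
given $\F^y$ is a function of $Z_y$. So, conditioning on the whole path $Z$,
\[
\bE[G(\beta^y)\mid Z]=\Lambda G(Z_y).
\]
If $G$ is continuous, then $G(\beta^y)$ and $\Lambda G(Z_y)$ are continuous in
$y$. By discretization, we may then replace $y$ by any finite level that is a
measurable function of $Z$, such as $\rho(u)$. Thus, given $Z$, the partition
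$\beta^{\rho(u)}$ has law $\Lambda(Z_{\rho(u)},\cdot)$. As $Z_{\rho(u)}>0$, we
conclude that $\bar\beta^u\sim\PDIP(\alpha,\theta)$.
\end{proof}

\subsection{Connection with Petrov's diffusions}\label{sec:petrov}

Consider the compact set of decreasing nonnegative sequences $(x_i)$ with sum at
most $1$. Put $p_1=1$ and $p_k=\sum_ix_i^k$ for $k\ge2$. Polynomials in the $p_k$
are dense in the continuous functions on this set. By \cite{Petrov},
$\EKP(\alpha,\theta)$ is the Feller diffusion whose generator acts on these
polynomials as
\[
\cB=\sum_{i,j}x_i\big(\one\{i=j\}-x_j\big)\partial_i\partial_j
-\sum_i(\theta x_i+\alpha)\partial_i .
\]
In other words, $\cB$ is the second-order operator in the variables $p_k$,
$k\ge2$, with
\begin{equation}\label{eq:B}
\begin{split}
\cB p_k&=k(k-1-\alpha)p_{k-1}-k(k-1+\theta)p_k,\\
\cB(p_kp_l)-p_k\cB p_l-p_l\cB p_k&=2kl\,(p_{k+l-1}-p_kp_l).
\end{split}
\end{equation}
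For $k\ge1$, let $S_k(\beta)=\sum_{U\in\beta}|U|^k$.

\begin{lemma}\label{lem:moments}
For any $\beta^0\in\I_H$, the processes $S_k(\beta^y)$ are continuous
semimartingales. Their drifts are $\cL S_1=2\theta$ and
$\cL S_k=2k(k-1-\alpha)S_{k-1}$ for $k\ge2$, and their brackets are
$d\langle S_k,S_l\rangle=4kl\,S_{k+l-1}\,dy$.
\end{lemma}

\begin{proof}
Let $\eta=2y\le1$. Consider first a clade of mass $a$, in the notation of
Proposition~\ref{prop:kernel}, with $L=0$ if $n=0$. Write $O^*$ for any term
bounded by $C\eta(a\wedge\eta)(1+a)^C$, where $C$ depends only on $\alpha,k,l$.
Both $\eta^2a$ and $\eta^2\bP(n\ge1)$ are $O^*$.

For $n\ge1$, we have $\bE[L^k\mid n]=\eta^k\prod_{i=0}^{k-1}(n-\alpha+i)$. In
terms of falling factorials $n^{\underline j}$, the product is
$n^{\underline k}+k(k-1-\alpha)n^{\underline{k-1}}$ plus terms of lower order.
Since $\bE\,n^{\underline j}=(a/\eta)^j$,
\[
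\bE L=a-\alpha\eta\,\bP(n\ge1),\qquad
\bE L^k=a^k+k(k-1-\alpha)\eta a^{k-1}+O^*\quad(k\ge2).
\]
By \ref{F:pdip}, $S_k(\gamma_r)$ is distributed as $\eta^k$ times a fixed
variable with all moments, and $\bE S_1(\gamma_r)=\alpha\eta$. The clade
contributes $\xi_k=L^k+S_k(\gamma_r)\one\{n\ge1\}$ to $S_k(\beta^y)$. With
$b_k=k(k-1-\alpha)+\alpha\one\{k=1\}$, so that $b_1=0$, we obtain
\begin{align*}
\bE\,\xi_k&=a^k+b_k\eta a^{k-1}+O^*,\\
\bE\,\xi_k\xi_l&=a^{k+l}+\big(b_{k+l}+\alpha\one\{k=1\}+\alpha\one\{l=1\}\big)
\eta a^{k+l-1}+O^*.
\end{align*}
Hence $\operatorname{Cov}(\xi_k,\xi_l)=2kl\,\eta a^{k+l-1}+O^*$.

Now sum over the independent clades of the blocks of $\beta$. The sum
$\sum_U(|U|\wedge\eta)$ is at most $\|\beta\|$ and tends to $0$ with $\eta$. For
type 0, the extra copy of $\gamma_r$ adds $\alpha\eta\one\{k=1\}+O(\eta^2)$ to
the means and $O(\eta^2)$ to the covariances. Define
\[
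\cL(S_kS_l)=S_k\cL S_l+S_l\cL S_k+4kl\,S_{k+l-1}.
\]
We have shown that, for $F=S_k$ and $F=S_kS_l$, the quotient $(\kappa_hF-F)/h$
tends to $\cL F$ pointwise as $h\downarrow0$, and is bounded by a polynomial in
$\|\beta\|$. By Proposition~\ref{prop:zero}, $F(\beta^y)$ is continuous, and
$\sup_{u\le y}Z_u$ has all moments. So we may let $h\downarrow0$ in
\[
\frac1h\int_y^{y+h}\kappa_uF\,du-\frac1h\int_0^h\kappa_uF\,du
=\int_0^y\kappa_u\frac{\kappa_hF-F}{h}\,du
\]
to get $\kappa_yF-F=\int_0^y\kappa_u\cL F\,du$. By the Markov property,
$F(\beta^y)-\int_0^y\cL F(\beta^u)\,du$ is a martingale, which proves the lemma.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:petrov}]
Let $V_u$ be the ranked masses of $\bar\beta^u$, so that
$p_k(V_u)=(S_k/S_1^k)(\beta^{\rho(u)})$. Apply It\^o's formula to $S_k/S_1^k$,
using Lemma~\ref{lem:moments}, and change time by $dy=Z\,du$. We find that
$p_k(V_u)$ has drift
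\[
2k(k-1-\alpha)p_{k-1}+\big(-2\theta k+2k(k+1)-4k^2\big)p_k=2\cB p_k,
\]
and that the brackets are $4kl\,(p_{k+l-1}-p_kp_l)\,du$. By \eqref{eq:B} and
It\^o's formula, $P(V_u)-\int_0^u2\cB P(V_v)\,dv$ is a martingale for every
polynomial $P$ in the $p_k$.

If $p_k$ is given degree $k$, then $\cB$ does not raise degrees. So $P$ lies in a
finite-dimensional space that is invariant under $\cB$. Solving the resulting
linear differential equation gives
$\bE[P(V_{u+v})\mid\mathcal G^u]=(e^{2v\cB}P)(V_u)$. For the same reason, the
semigroup of $\EKP(\alpha,\theta)$ acts on $P$ as $e^{v\cB}$. Since the
polynomials are dense, $(V_{u/2})$ is Markov with this semigroup. Its paths are
continuous by Proposition~\ref{prop:zero}.
\end{proof}

\appendix
\section{Topology of $(\I,\dI)$}

\begin{proof}[Proof of Proposition~\ref{prop:lusin}]
\emph{$\dI$ is a metric.} It is symmetric. Each of the four terms in the
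distortion is subadditive when correspondences are composed, which gives the
triangle inequality. If the distortion is less than $\delta$, then every block of
mass at least $\delta$ is matched to a block whose endpoints are within $2\delta$
of its own. So $\dI(\beta,\gamma)=0$ forces $\beta=\gamma$.

\emph{$\I$ is separable.} Fix $\delta>0$. For each $\beta$, choose finitely many
blocks, say $k$, that carry all but $\delta$ of the mass. Record their masses and
diversities from left to right, together with $\D(\beta)$, as a vector in
$\mathbb R^{2k+1}$. If two such vectors of the same length are within $\delta$ in
the norm $\sum|\cdot|$, the partitions are within $2\delta$. So $\I$ is covered
by countably many sets of diameter at most $2\delta$.

\emph{$\I$ is a measurable subset of $\I_H$.} Let $\overline D(t)$ and
$\underline D(t)$ be the upper and lower limits in the definition of
$\D_\beta(t)$. By monotonicity of the counts they can be taken along $\eps=1/j$,
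so they are jointly measurable in $(\beta,t)$. They are nondecreasing in $t$. For
rational $q$, let $t_q=\inf\{t\in\mathbb Q_+\colon\overline D(t)>q\}$. Suppose
that $\overline D$ and $\underline D$ are finite and equal at all rationals. Then
$\underline D(t)<q<\overline D(t)$ forces $t=t_q$. So $\beta\in\I$ if and only if
the two limits are finite and equal at all rationals and at all finite $t_q$.
These are countably many measurable conditions.

For fixed $\gamma$, the function $\dI(\gamma,\cdot)$ is a countable infimum of
measurable functions. By separability, the inclusion of the standard Borel space
$\I\subseteq\I_H$ into the $\dI$-completion of $\I$ is therefore measurable. The
Lusin--Souslin theorem \cite[Corollary 15.2]{Kechris} states that an injective
Borel map between standard Borel spaces has a Borel image and is a Borel
isomorphism onto it. So $\I$ is a Borel subset of a Polish space, hence Lusin,
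and the two $\sigma$-algebras agree.
\end{proof}

\end{document}
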